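# Quantum key distribution above the mode-pairing rate without frequency matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency-matching quantum key distribution (QKD) measures the beat note of two lasers over an auxiliary channel and extracts key from pairs of clicks. Even with ideal devices, its high-loss rate is at most $0.0137\eta$ bits per pulse, where $\eta$ is the transmittance of one arm. We give a protocol with asymptotic rate above $0.038\eta$ that uses no beat note, reference light or phase feedback. This is 2.8 times the ideal mode-pairing rate, and 1.8 times that of sending-or-not-sending QKD with active pairing and perfect phase tracking. We prove security against coherent attacks. The frequency offset may change arbitrarily every $L$ pulses, provided that $\eta L$ exceeds a constant times $\ln(1/\eta)$. We also prove that this condition is optimal up to the constant.

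## I. Introduction

QKD through an untrusted relay can beat the repeaterless bound when the key comes from single-photon interference [1]. The rate then scales as $\eta$ instead of $\eta^2$, but the relative phase of two remote lasers must be dealt with. Mode pairing [2,3] cancels a constant phase by combining two clicks. It remains sensitive to the frequency offset.

Existing remedies fall into two groups. The first adds hardware, such as stabilized lasers [4] or the photodiode channel of Zhu et al. [5], who beat the repeaterless bound at 296.8 km. The second estimates the offset from photon counts, using reference pulses [6,7] or no reference light [8].

With either remedy, pairing limits the key rate. Most pairs are sifted out, and a surviving pair is private only if both pulses held one photon. Filtering decoy rounds before pairing [9] does not remove these losses. To our knowledge, the best published rate without phase feedback belongs to sending-or-not-sending (SNS) QKD [10] with actively odd-parity pairing (AOPP) [11]. Bebrov [12] recently analyzed SNS through the relay's effective measurement, following Lin and Lütkenhaus [13]. That analysis assumes collective attacks and complete tomography, and gives half the phase-matching rate when the phases are aligned.

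We replace pairing with a *race*. Each pulse carries a private random ticket, and the raw key of a click is the smaller of the two tickets. This retains all of the users' mutual information while exposing less to Eve than a sending decision does. The race adapts the buzzer protocol for the AND function [14], within the framework of interactive key agreement [15,16].

We fit the phase on the test data themselves, in the spirit of Ref. [8]. A dishonest relay can steer such a fit, and our proof bounds its advantage. Our contributions are the race protocol and its rate, this security proof, and a matching converse.

## II. Race QKD protocol

Fix an intensity $\mu$, a sending probability $0<\epsilon<1$, a small test probability $p$ and an integer $m\ge1$. Let $y_j=(1-j/m)^2$. Let $\mathcal A$ be a finite set of amplitudes invariant under rotation by $2\pi/D$, with $D\ge3$. Let $\Theta$ be a public family of candidate phase trajectories $(\theta_1,\dots,\theta_N)$, which the users round to multiples of $2\pi/D$.

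**1. State preparation.** In each of $N$ slots, each user independently chooses test mode with probability $p$ and then sends a coherent state with amplitude uniform in $\mathcal A$. Otherwise the user is in key mode, and sends a phase-randomized pulse of intensity $\mu$ with probability $\epsilon$ or the vacuum with probability $1-\epsilon$. These sending decisions are $A,B\in\{0,1\}$.

A sent key pulse receives a private rank $j\in\{1,\dots,m\}$ with probability $y_{j-1}-y_j$. Its ticket is $T_A=2j-1$ for Alice and $T_B=2j$ for Bob. The vacuum has ticket $\infty$.

**2. Measurement.** Charlie announces $c=\pm1$ if exactly one detector clicks, and $c=0$ otherwise.

**3. Sifting.** The users announce their modes. Slots with different modes are void. In slots with two test modes they reveal the amplitudes $(\alpha,\beta)$. Each remaining slot is *opened* with probability $p$, revealing $AB$, and is otherwise a *key slot*.

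**4. Phase fit.** They choose $\theta\in\Theta$ maximizing $\sum_t c_t\,\mathrm{Re}(\bar\alpha_t\beta_te^{i\theta_t})$ over the test slots. They relabel Bob's amplitudes as $\beta'_t=\beta_te^{i\theta_t}$.

**5. Parameter estimation.** Each non-void slot now has a public type $x$, namely $(\alpha,\beta')$, an opened value $AB$, or "key". Let $p_x$ be its probability, $\rho_x$ the state it labels, and $N_{x,c}$ its count. The users abort unless
$$
\Big|\frac{N_{x,c}}{\eta Np_x}-\mathrm{Tr}f_c\rho_x\Big|\le\gamma\qquad\text{for all }x\text{ and }c=\pm1. \tag{1}
$$
The operators $f_c$ are given in Eq. (3). The users then apply a public random permutation to the slots.

**6. Race.** The raw key of a clicked key slot is $U=\min(T_A,T_B)$. In round $k=1,\dots,2m$, the owner of ticket $k$ forms the string of indicators $U_k=\mathbf 1[U=k]$, using the earlier rounds, and sends a hash of fixed length. The other user decodes it, with their own tickets as side information. The indicators themselves are never announced.

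**7. Key distillation.** They verify their strings of $U$ values with a hash and apply privacy amplification.

We will show that the key length approaches $r\eta N$, where
$$
r=q\,\big[I(A;B)-\chi(U;E)\big]. \tag{2}
$$
Here $q\eta$ is the click probability of a key slot, and both information terms are conditioned on a click. Eve's system $E$ is specified in Appendix B. Entropies are in bits, and $h$ is the binary entropy.

## III. Optical setup

The optical layout is the quantum path of Ref. [5], with the frequency-matching path removed. We assume trusted sources with continuous phase randomization of the key pulses. Security requires no assumption about the channel or Charlie.

The honest channel has arm transmittance $\eta$ including detection, visibility $0<V\le1$, dark-count probability $d\eta$ per detector, and an unknown relative phase $\theta^*_t$. Thus
$$
\Pr(c|\alpha,\beta)=\eta\Big[\tfrac12(|\alpha|^2+|\beta|^2)+cV\,\mathrm{Re}(\bar\alpha\beta e^{i\theta_t^*})+d\Big]+O(\eta^2).
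$$
With mode operators $a$ and $b$, we accordingly set
$$
f_c=\tfrac12\big[a^\dagger a+b^\dagger b+cV(a^\dagger b+b^\dagger a)\big]+d,\qquad q=2\epsilon\mu+2d. \tag{3}
$$
To model unmatched lasers, we divide time into frames of $L\ge2$ slots. Within a frame $\theta^*_t=\theta_0+\omega t$, and $(\theta_0,\omega)$ may change arbitrarily between frames.

## IV. Results

**Theorem 1.** Fix $\epsilon,\mu,m,V,d$ and $0<\delta<r$. There are test parameters $\mathcal A,D,p,\gamma$ and positive constants $C,\Delta,\eta_0$, all independent of $\eta$ and $N$, with the following property. If $\eta\le\eta_0$ and $\ln|\Theta|\le\eta N/C$, the protocol can be run with key length at least $(r-\delta)\eta N$, and as $N\to\infty$:

1. Its secrecy and correctness errors against coherent attacks vanish exponentially.
2. Its honest abort probability vanishes whenever some $\theta\in\Theta$ satisfies $N^{-1}\sum_t|e^{i\theta_t^*}-e^{i\theta_t}|\le\Delta$.

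In particular, for a suitable constant $C'$, arbitrary offsets are tolerated if $\eta L\ge C'\ln L$. This remains true with additional Wiener phase noise of variance $\sigma^2\le\eta/C'$ per slot.

The proof occupies Appendices A to C. The condition on $\sigma^2$ has the same order as the one that mode pairing needs for a rate proportional to $\eta$. Table I compares the rates, which are derived in Appendix D.

**Table I.** Asymptotic high-loss key rate per slot, divided by $\eta$, for identical users, $d=0$ and Shannon-limit reconciliation. The visibility $V=0.96$ corresponds to a mode-pairing X-basis error of 26.96%, close to the 26.92% of Ref. [5]. A dash means not evaluated here.

| Protocol | Phase resource | $V=1$ | $V=0.96$ |
|---|---|---|---|
| Mode pairing [2,5,9] | Exact frequency, unlimited window | 0.0136 | 0.0104 |
| SNS with AOPP [11] | Exact phase tracking | 0.0209 | 0.0159 |
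| **This work, $m=5$** | **Test clicks only** | **0.0385** | **≥ 0.0220** |
| Effective-measurement SNS [12] | Physically aligned phases | 0.0357 | – |
| Phase matching [13] | Physically aligned phases | 0.0714 | – |

Part of the gain comes from counting Eve's uncertainty in all clicked slots. At the same $\epsilon$ and $\mu$, the one-way case $m=1$ gives $0.0290$. The race supplies the rest.

For small $\eta$, the frame condition holds once $\eta L\ge2C'\ln(1/\eta)$. The logarithm cannot be removed.

**Theorem 2.** Let $\theta_0$ and $\omega$ be uniform on $[0,2\pi)$, independently in each frame. Let the users send coherent states of intensity at most $\bar\mu$, chosen from their private randomness and all earlier public messages. Let the honest relay interfere them slot by slot and count photons. Put $\lambda=2\eta\bar\mu$ and $K=\lambda L$. Every asymptotic key rate per slot that is secure against an untrusted relay satisfies
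$$
R\le\frac{\lambda^2K^2e^{2K}}{4\ln2}. \tag{4}
$$

The proof is in Appendix E. It covers two-way processing, reference pulses within the intensity limit, and phase feedback based on the clicks. If $K\le b\ln(1/\eta)$ with $b<1/2$, Eq. (4) gives $R=o(\eta)$. The shortest frame that supports a rate proportional to $\eta$ therefore has order $\eta^{-1}\ln(1/\eta)$.

## V. Conclusion

When there are enough clicks per coherence time, the frequency-matching channel can be removed and the key rate raised by a factor of 2.8. At the interference quality reported in Ref. [5], the factor is 2.1.

These results are theoretical and asymptotic. We have not estimated $C$, the number of test states, or finite-size corrections. We therefore claim no additional key from the 296.8 km run of Ref. [5], which had about 0.7 clicks per pairing window. Phase-matching QKD also remains faster when the optical phase is physically locked.

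## Appendix A: Race reconciliation

**Leakage.** Given $U_{<k}$, the indicator $U_k$ is a function of the speaker's ticket. When Alice speaks, the chain rule gives
$$
I(U_k;T_B|U_{<k})=I(T_A;T_B|U_{<k})-I(T_A;T_B|U_{\le k}),
$$
and likewise for Bob. The value of $U$ fixes one ticket, so $I(T_A;T_B|U)=0$. The ranks are local randomness that does not affect clicks, so $I(T_A;T_B)=I(A;B)$. Summing over rounds gives
$$
\sum_kH(U_k|U_{<k},\text{listener's ticket})=H(U)-I(A;B). \tag{A1}
$$

Honest clicked key slots are independent and identically distributed (i.i.d.). Their law is independent of $\theta^*$ and within $O(\eta)$ of the nominal one. By Slepian–Wolf coding, for small $\gamma$ and $\eta_0$, hashes of total length
$$
\ell_{\rm EC}=\eta N\big\{q[H(U)-I(A;B)]+\delta/4\big\} \tag{A2}
$$
are decoded correctly with probability tending to one.

**Verification.** Even if decoding fails, each user's output is at most their own ticket. If both output the same finite $k$, the owner of round $k$ holds ticket $k$, so $k=U$. If both output $\infty$, then $U=\infty$. Hence equal strings are the true raw key.

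## Appendix B: Security proof

### 1. Single-slot entropy

The key states are mixtures of Fock states $|n,n'\rangle$. We tell Eve whether $n+n'\le2$, and we tell her $(n,n')$ otherwise. Let $\Pi$ project onto $n+n'\le2$. Let $\rho^{(u)}$ be the key state given $U=u$, weighted by its probability. Write $s(X)=-\mathrm{Tr}X\log_2X$.

For positive operators $F=(F_+,F_-)$, put $W_c=(\Pi F_c\Pi)^{1/2}$ and
$$
\Phi(F)=\sum_c\Big[\sum_us(W_c\rho^{(u)}W_c)-s(W_c\rho_{\rm key}W_c)+\sum_{n+n'\ge3}\Pr(n,n')\langle n,n'|F_c|n,n'\rangle H(U|n,n')\Big].
$$

Suppose Eve's announcement has POVM elements $\eta F_c$ and she keeps the purification. Up to an isometry, she applies $\sqrt{\eta F_c}$ to the light. Let $E$ consist of the resulting system, $c$, and the photon-number information above. Then $\eta\Phi(F)$ is the click probability times $H(U|E)$. In particular,
$$
\Phi(f)=q[H(U)-\chi(U;E)]. \tag{B1}
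$$

### 2. Decoy estimation uniform in the loss

**Lemma 1.** For every $\delta'>0$ there are $\gamma>0$ and a finite set $\mathcal A_0$ of nonzero amplitudes, with phases in $2\pi\mathbb Q$, such that the following holds. If bounded $F_c\ge0$ satisfy $|\mathrm{Tr}(F_c-f_c)\rho_x|\le3\gamma$ for all $x\in\mathcal A_0^2$ and all opened types, then $\Phi(F)\ge\Phi(f)-\delta'$.

*Proof.* For $n+n'\ge3$, the entropy $H(U|n,n')$ depends only on which of $n,n'$ vanish. Hence $\Phi$ is a continuous function of the matrices $\Pi F_c\Pi$ and of $\mathrm{Tr}F_c\rho_x$ for $x=10,01,11$. It suffices to control the matrix elements, which we do by operator dominance, as in Ref. [17].

Let $\rho=\rho_{11}$. For $|\alpha|,|\beta|<\sqrt\mu$,
$$
|\alpha,\beta\rangle=e^{\mu-(|\alpha|^2+|\beta|^2)/2}\rho^{1/2}|v\rangle,\qquad|v\rangle=\sum_{n,n'}\Big(\frac{\alpha}{\sqrt\mu}\Big)^n\Big(\frac{\beta}{\sqrt\mu}\Big)^{n'}|n,n'\rangle.
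$$
The operator $|v\rangle\langle v|$ is a norm-convergent power series in $\alpha,\bar\alpha,\beta,\bar\beta$. Its coefficients are nonzero multiples of the Fock matrix units. Each matrix unit is therefore a norm limit of finite differences of $|v\rangle\langle v|$. By continuity, the sample points can be taken nonzero, with phases in $2\pi\mathbb Q$.

So for any $\zeta>0$, each of the finitely many matrix units $X$ on the range of $\Pi$ has a finite expansion
$$
X=\sum_xk_x\rho_x+\rho^{1/2}Z\rho^{1/2},\qquad\|Z\|\le\zeta.
$$
Positivity of $F_c$ and $f_c$ gives
$$
|\mathrm{Tr}(F_c-f_c)X|\le3\gamma\sum_x|k_x|+\zeta\,(2\,\mathrm{Tr}f_c\rho+3\gamma).
$$
Choose $\zeta$ small, and then $\gamma$ small. ∎

We take $\mathcal A$ to be the closure of $\mathcal A_0$ under rotation by $2\pi/D$. Below, $\kappa_0,\kappa_1,\kappa_2$ are positive constants independent of $\eta$ and $N$.

### 3. Coherent attacks with a fixed trajectory

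**Lemma 2.** Suppose step 4 always uses one fixed $\theta$. For small $p,\gamma,\eta_0$ and large $N$, a key of length $\lceil(r-\delta)\eta N\rceil$ hashed from $U$ has secrecy error at most $e^{-\kappa_1\eta N}$, uniformly in $\theta$ and in the attack.

*Proof.* The labels $\beta'_t$ are uniform on $\mathcal A$. The emitted test state is the labelled one with Bob's mode rotated by $-\theta_t$, and all other states are invariant under that rotation. We absorb the rotation into the attack, so the source is i.i.d.

*Finite dimension.* Choose a photon-number cutoff, at least 2, that two pulses of intensity $\mu$ exceed with probability at most $\eta^2$. In void slots, and in key or opened slots above the cutoff, replace the light by an orthogonal flag describing the modes, type and tickets. Eve can recreate the light from the flag, so this only helps her.

The emitted states now span a finite-dimensional space. Purify each slot by a register $M$ that includes the users' records, and call its state $\sigma_M$.

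*I.i.d. attacks.* Compress the single-slot POVM elements to the unflagged space and extend them by zero to Fock space. Call the results $\eta F_c$. The true yields divided by $\eta$ differ from $\mathrm{Tr}F_c\rho_x$ by at most $\eta\le\gamma$.

Put $\xi=e^{-\kappa_0\eta N}$. If some yield divided by $\eta$ differs from its nominal value by more than $2\gamma$, the multiplicative Chernoff bound shows that test (1) passes with probability at most $\xi^2$, for small $\kappa_0$.

Otherwise Lemma 1 applies, and discarding flagged events costs only $O(\eta)$ in $\Phi$. Condition on any accepted public record $P$ of types and announcements. The $n$ clicked key slots are then i.i.d. and independent of the other slots, and
$$
|n/(\eta Np_{\rm key})-q|\le2\gamma.
$$
The equipartition theorem [18] states that, for $n\ge\frac85\log_2(2/\xi^2)$,
$$
H_{\min}^{\xi}(U^n|E^n)\ge nH(U|E)-4\log_2\!\big(2+\sqrt{2m+1}\big)\sqrt{n\log_2(2/\xi^2)}.
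$$
The last term is $O(\sqrt{\kappa_0}\,\eta N)$. For small $\delta',p,\gamma,\eta_0,\kappa_0$, the right side is therefore at least
$$
\Lambda=\eta N[\Phi(f)-\delta/4].
$$

Now perform all measurements coherently, keeping a copy of $P$ in the users' purifying system. Apply Uhlmann's theorem for each value of $P$. In both cases above, the accepted part of the global vector is within $\sqrt2\,\xi$ of a vector whose marginal obeys
$$
\tilde\rho_{UPE}\le2^{-\Lambda}\,\mathbb 1_U\otimes\omega_{PE},\qquad\mathrm{Tr}\,\omega\le1. \tag{B2}
$$
In the first case this vector is zero.

*General attacks.* We follow the postselection method [19]. After the random permutation, the state of $M^N$ and the announcements has a permutation-invariant purification $|\psi\rangle$. We give its purifying system to Eve.

Lemma 3.1 of Ref. [20] states that every permutation-invariant purification of $\sigma_M^{\otimes N}$ satisfies
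$$
|\psi\rangle\langle\psi|\le g\int|\phi\rangle\langle\phi|^{\otimes N}d\phi.
$$
Here $d\phi$ is a probability measure on purifications of $\sigma_M$, and $g=(N+1)^{d_0^2-1}$, where $d_0$ is the larger local dimension. Each $\phi$ is a single-slot attack.

By Carathéodory's theorem, the integral is a finite mixture. The operator inequality and the Cauchy–Schwarz inequality then give
$$
|\psi\rangle=\sum_ja_j|\phi_j\rangle^{\otimes N},\qquad\sum_j|a_j|\le\sqrt g.
$$
Replace the accepted part of each term by its approximation $v_j$. The total change has norm at most $\sqrt{2g}\,\xi$. Moreover,
$$
\Big|\sum_ja_jv_j\Big\rangle\Big\langle\sum_ja_jv_j\Big|\le\Big(\sum_j|a_j|\Big)\sum_j|a_j|\,|v_j\rangle\langle v_j|.
$$
So Eq. (B2) holds for the sum, with $\Lambda-\log_2g$ in place of $\Lambda$.

Subtract the leakage (A2) and a verification hash of $\delta\eta N/4$ bits. By Eq. (B1), the remaining smooth min-entropy is at least $(r-3\delta/4)\eta N-\log_2g$. At fixed $\eta$, the factor $g$ is polynomial in $N$. The leftover hash lemma [21] completes the proof. ∎

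### 4. The fitted trajectory

The fitted trajectory depends on Eve's announcements, so it cannot be absorbed into her channel. However, the event that the fit returns a given $\theta$ is public. On that event, the real protocol coincides with the protocol of Lemma 2.

Trace distance is additive over the values of a public register. The secrecy error is therefore at most $|\Theta|e^{-\kappa_1\eta N}$, which vanishes exponentially if $C\ge2/\kappa_1$.

By Appendix A, verification passes with either string different from $U$ with probability at most $2^{-\delta\eta N/4}$. This proves part 1 of Theorem 1.

## Appendix C: Phase fit on the honest channel

For each rounded candidate, define
$$
\Gamma(\theta)=N^{-1}\sum_te^{i(\theta^*_t-\theta_t)}.
$$
Under relabelling by $\theta$, the normalized count in Eq. (1) for a test type has mean
$$
\tfrac12(|\alpha|^2+|\beta'|^2)+cV\,\mathrm{Re}[\bar\alpha\beta'\Gamma(\theta)]+d+O(\eta).
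$$
The nominal value corresponds to $\Gamma=1$. The other types have their nominal means up to $O(\eta)$.

Fix $\gamma'>0$. Each count is a sum of independent indicators with total mean $O(\eta N)$. By the Chernoff and union bounds, all normalized counts are within $\gamma'$ of their means, for all $\theta\in\Theta$ at once, except with probability $O(|\Theta|e^{-\kappa_2\eta N})$. This vanishes if $C\ge2/\kappa_2$.

On that event, averaging over the $D$ phases shows that the score in step 4 equals
$$
\eta Np^2\big[V\langle|\alpha\beta|^2\rangle\,\mathrm{Re}\,\Gamma(\theta)+O(\gamma'+\eta)\big].
$$
Some candidate has $\mathrm{Re}\,\Gamma\ge1-\Delta-\pi/D$. Since $|\Gamma|\le1$, the maximizer satisfies
$$
|\Gamma-1|^2\le2(1-\mathrm{Re}\,\Gamma)\le2\Delta+2\pi/D+O(\gamma'+\eta).
$$
The tolerance $\gamma$ was chosen independently of $D$. Taking $D$ large and $\Delta,\gamma',\eta_0$ small therefore makes test (1) pass. With Appendix A, this proves part 2.

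For linear frames, choose $\theta_0$ on a grid of spacing proportional to $\Delta$, and $\omega$ on a grid of spacing proportional to $\Delta/L$. This gives $O(L/\Delta^2)$ candidates per frame, so $\ln|\Theta|=O(N\ln L/L)$.

For Wiener noise, add one gridded constant phase per block of $l=\lfloor\Delta^2/(64\sigma^2)\rfloor$ slots. The expected drift within a block is at most $\sigma\sqrt l\le\Delta/8$. By independence of the blocks, the average drift is below $\Delta/4$ with probability tending to one. This adds $O(N\sigma^2)$ to $\ln|\Theta|$ and proves the last assertions of Theorem 1. ∎

## Appendix D: Evaluation of the rates

Take $d=0$ and write $\tau=e^{-\mu}$. Given a click, $AB=10,01,11$ have probabilities $a_0,a_0,\epsilon$, where $a_0=(1-\epsilon)/2$. Thus
$$
I(A;B)=2h(a_0)-H(a_0,a_0,\epsilon).
$$

**Ideal visibility.** For $V=1$, the operator $\sqrt{f_c}$ equals $(a+cb)/\sqrt2$ up to an isometry. The two signs give the same entropies.

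Eve's state has five blocks. The first two correspond to one and two emitted photons. The other three correspond to at least three photons, from Alice only, Bob only, or both. With $w=1-\tau-\mu\tau$, her normalized states are
$$
\sigma_{10}=\tau\oplus\mu\tau\begin{pmatrix}1&0\\0&0\end{pmatrix}\oplus w\oplus0\oplus0,
$$
$$
\sigma_{11}=\tau^2\oplus\mu\tau^2\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}\oplus\frac{\tau w}2\oplus\frac{\tau w}2\oplus(1-\tau^2-2\mu\tau^2-\tau w),
$$
and $\sigma_{01}$ is the mirror image of $\sigma_{10}$. The $2\times2$ blocks follow from $(a+b)|2,0\rangle=\sqrt2|1,0\rangle$ and $(a+b)|1,1\rangle=|1,0\rangle+|0,1\rangle$.

Alice's rank $j$ beats a pulse sent by Bob with probability $y_{j-1}$. Bob's rank $j$ beats a pulse sent by Alice with probability $y_j$. Define
$$
G(y)=s(a_0\sigma_{10}+\epsilon y\,\sigma_{11})-s(a_0+\epsilon y).
$$
Then $\chi(U;E)=H(E)-H(E|U)$, with
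$$
H(E)=s(a_0\sigma_{10}+a_0\sigma_{01}+\epsilon\sigma_{11}),\qquad H(E|U)=\sum_{j=1}^m(y_{j-1}-y_j)\,[G(y_{j-1})+G(y_j)]. \tag{D1}
$$
The last sum is twice the trapezoid rule for the concave function $G$. This is why refining the ranks increases the key.

**Imperfect visibility.** For $V<1$, we also tell Eve $(n,n')$ when $n+n'=2$, which can only lower the rate. Her classical classes are one photon, or several photons from Alice only, Bob only, or both. Their distributions are
$$
\sigma_{10}=(\tau,\,1-\tau,\,0,\,0),\qquad\sigma_{11}=\big(\tau^2,\,\tfrac12\tau(1-\tau),\,\tfrac12\tau(1-\tau),\,1-\tau\big).
$$
In the one-photon class, her average quantum state has eigenvalues $(1\pm V)/2$. Hence $\chi(U;E)$ is at most the value given by Eq. (D1) for these distributions, plus
$$
\chi_1=[(1-\epsilon)\tau+\epsilon\tau^2]\;h\big(\tfrac{1-V}2\big).
$$

**Table II.** Evaluation for $\mu=1/2$ and $m=5$.

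| Quantity | $V=1$, $\epsilon=1/5$ | $V=0.96$, $\epsilon=1/8$ |
|---|---|---|
| $G(0)$ | 0.5090 | 0.4231 |
| $G(0.04)$ | 0.5469 | 0.4499 |
| $G(0.16)$ | 0.6341 | 0.5104 |
| $G(0.36)$ | 0.7576 | 0.5939 |
| $G(0.64)$ | 0.9124 | 0.6958 |
| $G(1)$ | 1.0967 | 0.8138 |
| $H(E\mid U)$ | 1.6531 | 1.2756 |
| $H(E)$ | 1.8806 | 1.5765 |
| $\chi_1$ | 0 | 0.0816 |
| $I(A;B)$ | 0.4200 | 0.5588 |
| $r$ | 0.0385 | ≥ 0.0220 |

**Pairing protocols.** We grant both protocols exact parameter estimation at no cost.

Mode pairing forms at most $\epsilon\mu\eta$ pairs per slot. A fraction $(1-\epsilon)^2/2$ are Z-pairs, and a fraction $\tau^2$ of those are single-photon pairs. Thus
$$
r_{\rm MP}=\tfrac12\epsilon(1-\epsilon)^2\mu e^{-2\mu}\le\frac1{27e}\approx0.0136.
$$
AOPP forms $a_0$ pairs per click, and each passes the parity check with probability $(1-\epsilon)/(1+\epsilon)$. Thus
$$
r_{\rm AOPP}=\frac{\epsilon(1-\epsilon)^2}{1+\epsilon}\,\mu e^{-2\mu}.
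$$
Its maximum is $0.0209$, at $\mu=1/2$ and $\epsilon=(\sqrt{17}-3)/4$.

At visibility $V$, the X-basis error is $1/2-V^2/4$ and the pair phase error is $(1-V^2)/2$. For $V=0.96$, both rates are multiplied by $1-h(0.0392)=0.761$.

## Appendix E: Proof of the converse

**An undetectable attack.** In each frame, Eve prepares a register with basis $|w\rangle$, $w\in\mathbb Z^2$, in the state $|0,0\rangle$. In slot $t$ she shifts it by $(z_t,tz_t)$, controlled on the number $z_t$ of Bob's arriving photons. She then performs the relay's measurement.

In the Fourier basis of the register, this applies the phase $\theta_0+\omega t$ with uniform $(\theta_0,\omega)$. It therefore reproduces the honest statistics. Imperfect visibility, dark counts and threshold detection are classical processing of the counts, which she can imitate. At the end of the frame she measures $w$.

**Correlation left to the users.** Let $k_t$ be the total count in slot $t$. Let $J$ be the number of integer vectors $z$ with
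$$
0\le z_t\le k_t,\qquad\Big(\sum_tz_t,\sum_ttz_t\Big)=w.
$$
Fix Eve's whole record $Y$, including all public messages. Alice's amplitudes are then functions of her randomness $X_A$, and Bob's are functions of his randomness $X_B$.

The amplitude for a frame's record is a sum of $J$ terms, one for each $z$. Each term is a function of $X_A$ times a function of $X_B$. The prior and the constraints from public messages also factorize. Hence
$$
\Pr(x_A,x_B|Y)=\Big|\sum_{i=1}^{\prod J}u_i(x_A)\,v_i(x_B)\Big|^2,
$$
where the product runs over frames.

This distribution arises from local measurements on a pure state of Schmidt rank at most $\prod J$. Holevo's bound gives
$$
I(X_A;X_B|Y)\le\sum_{\rm frames}\mathbb E\log_2J\le\sum_{\rm frames}\frac{\mathbb E[J-1]}{\ln2}. \tag{E1}
$$
The final keys are functions of $(X_A,Y)$ and $(X_B,Y)$. By Fano's inequality and continuity of entropy, a key of $\ell$ bits with vanishing errors requires $I(X_A;X_B|Y)\ge(1-o(1))\ell-O(1)$ [22].

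**Counting.** Two distinct admissible vectors differ by a nonzero integer vector $e$ with $|e_t|\le k_t$ and $\sum_te_t=\sum_tte_t=0$. So $J-1$ is at most the number of such $e$.

Given the past, the phases and the users' randomness, $k_t$ is Poisson with mean at most $\lambda$. For fixed $e$, successive conditioning therefore gives
$$
\Pr(k_t\ge|e_t|\text{ for all }t)\le\prod_t\frac{\lambda^{|e_t|}}{|e_t|!}.
$$
The positive and negative parts of $e$ are disjoint multisets of slots. They have the same size $j$ and the same sum, which forces $j\ge2$. At most $L^{2j-1}$ pairs of ordered $j$-tuples have equal sums, and each $e$ accounts for $(j!)^2/\prod_t|e_t|!$ of them. Consequently,
$$
\mathbb E[J-1]\le\frac1L\sum_{j\ge2}\frac{K^{2j}}{(j!)^2}\le\frac{K^4e^{2K}}{4L}.
$$
Substituting into Eq. (E1) and dividing by the number of slots gives Eq. (4). ∎
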